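# Top-degree cohomology of Chevalley groups over Euclidean rings: a short uniform proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a Chevalley–Demazure group scheme with irreducible root system, and let $\mathcal O$ be a Euclidean number ring. We give a short proof that $H^{\mathrm{vcd}}(G(\mathcal O);\mathbb Q)=0$. It includes a complete proof that the Steinberg module is generated by integral apartment classes. The argument is an induction on word length relative to an Iwahori subgroup. It is the same for all root systems and all isogeny types.

## 1. Introduction

Throughout, $G$ is a Chevalley–Demazure group scheme, that is, a split semisimple group scheme over $\mathbb Z$. Its root system $\Phi$ is irreducible, and its isogeny type is arbitrary.

A domain $\mathcal O$ is *Euclidean* if there is a function $\delta:\mathcal O\setminus\{0\}\to\mathbb N$ such that, for every $b\ne0$, each nonzero class modulo $b$ contains an element $t$ with $\delta(t)<\delta(b)$. We do not assume that $\delta$ is multiplicative.

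**Theorem A.** *Let $\mathcal O$ be the ring of integers of a number field, and let $\nu$ be the virtual cohomological dimension of $G(\mathcal O)$. If $\mathcal O$ is Euclidean, then $H^{\nu}(G(\mathcal O);\mathbb Q)=0$.*

Given Borel–Serre duality, the difficulty lies in the following statement.

**Theorem B.** *Let $\mathcal O$ be a Euclidean domain with fraction field $K$. The Steinberg module of $G(K)$ is spanned by the $G(\mathcal O)$-translates of the standard apartment class.*

### Previous results

For $\mathrm{SL}_n$, Theorem A is due to Lee and Szczarba [LS], and Theorem B to Ash and Rudolph [AR]. Church, Farb and Putman [CFP] gave other proofs, which cover further rings. Gunnells [Gu] proved the symplectic case of Theorem B.

Tóth [To] proved Theorem B in types $A_n$, $B_n$, $C_n$, $D_n$, $E_6$ and $E_7$. Brück, Santos Rego and Sroka [BSS, Theorem 1.1] deduced Theorem A in those types from Tóth's theorem. Gentili [Ge] recently extended Tóth's method to $G_2$, $F_4$ and $E_8$, which completed both theorems.

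The Tóth–Gentili argument, as presented in [Ge], removes denominators one prime at a time. Its main work is the step at a single prime:

1. Induction on the rank reduces the problem to the unipotent radical of a specially chosen maximal parabolic subgroup. This radical is abelian in [To] and two-step nilpotent in [Ge].
2. A total order on the roots selects a coordinate of lowest valuation, and a three-term relation is applied to it.
3. This introduces a negative root element, which must be moved through the remaining product. The valuations of the resulting commutators are estimated case by case.

### What is new

The statements above are known. The new contribution is the proof of the step at a single prime. We measure a group element by its word length relative to an Iwahori subgroup, and we apply the three-term relation to the *last letter* of a shortest word. Both resulting terms are then shorter.

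This removes the induction on rank, the choice of parabolic subgroup, the ordering of the roots and all the commutator estimates. The types excluded in [BSS] need no separate treatment.

Apart from textbook facts about Chevalley groups and affine Weyl groups, we quote only the Solomon–Tits theorem and Borel–Serre duality. No result of [AR], [Gu], [To], [BSS] or [Ge] is assumed.

Several ingredients come from earlier work, and we prove each of them below. Using the three-term relation one prime at a time, with residues represented by products of earlier primes, is Tóth's strategy. Lemma 2 is an elementary part of the work of Iwahori and Matsumoto [IM]. The sign argument in Section 5 is that of [CFP] and [BSS].

## 2. Notation and the three-term relation

Let $T$ be the split maximal torus of $G$, let $B=TU$ be the standard Borel subgroup, and let $U^-$ be the opposite unipotent group. Let $W$ be the Weyl group, with reflections $\sigma_\alpha$. Let $K$ be a field.

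For each root $\alpha$ there is a homomorphism $\mathrm{SL}_2\to G$ over $\mathbb Z$ sending the upper and lower elementary matrices with entry $u$ to the root elements $x_\alpha(u)$ and $x_{-\alpha}(u)$. For $c\in K^\times$ put
$$w_\alpha(c)=x_\alpha(c)\,x_{-\alpha}(-1/c)\,x_\alpha(c).$$
This is the image of $\left(\begin{smallmatrix}0&c\\-1/c&0\end{smallmatrix}\right)$. Computing in $\mathrm{SL}_2$ gives
$$w_\alpha(c)^4=1,\qquad w_\alpha(c)\,x_{-\alpha}(u)=x_\alpha(-c^2u)\,w_\alpha(c).\tag{1}$$
Let $E\le G(K)$ be the subgroup generated by all the groups $x_\alpha(K)$.

We use two standard facts.

**Weyl conjugation** [St, §3]. The element $w_\alpha(c)$ normalises $T$ and represents $\sigma_\alpha$. For every root $\beta$,
$$w_\alpha(c)\,x_\beta(u)\,w_\alpha(c)^{-1}=x_{\sigma_\alpha\beta}\bigl(\pm c^{-\langle\beta,\alpha^\vee\rangle}u\bigr).\tag{2}$$

**The big cell** [Ja, II.1.7 and II.1.9]. Multiplication $U^-\times T\times U\to G$ is an open immersion of $\mathbb Z$-schemes. As a scheme, each of $U$ and $U^-$ is the product of its root subgroups, taken in any order.

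The chambers of the Tits building of $G(K)$ are the elements of $G(K)/B(K)$. The *Steinberg module* $\mathrm{St}\subset\mathbb Z[G(K)/B(K)]$ is the top reduced homology of the building. The *standard apartment class* is
$$\Sigma=\sum_{w\in W}\operatorname{sgn}(w)\,wB(K).$$

**Solomon–Tits theorem** ([So]; see also [AB, §4.7]). *The group $\mathrm{St}$ is spanned by the classes $u\Sigma$ with $u\in U(K)$, that is, by the classes of the apartments containing the chamber $B(K)$.*

In particular, $\mathrm{St}$ is spanned by the classes $g\Sigma$ with $g\in E$.

**Lemma 1.** *For every root $\alpha$ and all $c,t\in K^\times$,*
$$w_\alpha(c)\Sigma=-\Sigma,\qquad w_\alpha(c)\,x_\alpha(ct)\Sigma=x_\alpha(-c/t)\Sigma-\Sigma.$$

*Proof.* The first identity holds because $w_\alpha(c)$ represents a reflection.

The class $\Sigma$ is a signed sum of differences $C-C'$, where $C=wB(K)$, $C'=\sigma_\alpha wB(K)$ and $w^{-1}\alpha>0$. The group $x_\alpha(K)$ fixes $C$, and $x_{-\alpha}(K)$ fixes $C'$. For $u\in K^\times$, the equation $w_\alpha(u)C'=C$ therefore gives $x_\alpha(u)C'=x_{-\alpha}(1/u)C$. Hence
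$$x_\alpha(u)(C-C')+x_{-\alpha}(1/u)(C-C')=C-C'.$$
Summing gives the *three-term relation*
$$x_\alpha(u)\Sigma=\Sigma-x_{-\alpha}(1/u)\Sigma.$$
Put $u=ct$ and apply $w_\alpha(c)$. By (1) and the first identity, the right side becomes $-\Sigma+x_\alpha(-c/t)\Sigma$. ∎

## 3. Word length at a prime

Let $A$ be a discrete valuation ring with fraction field $K$ and uniformiser $p$. Its *Iwahori subgroup* is
$$I=\{g\in G(A): g\bmod p\in B(A/pA)\}.$$

An *affine root* is a pair $a=(\alpha,n)\in\Phi\times\mathbb Z$, regarded as the affine function $\alpha+n$ on the real span of the coroots. It is *positive* if $n\ge1$, or if $n=0$ and $\alpha>0$. The *simple* affine roots are the pairs $(\alpha,0)$ with $\alpha$ simple, together with $(-\theta,1)$, where $\theta$ is the highest root. The reflection in $a=(\alpha,n)$ acts by
$$\sigma_a(\beta,m)=\bigl(\sigma_\alpha\beta,\ m-n\langle\beta,\alpha^\vee\rangle\bigr).$$

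We recall two facts from [Hu, Chapter 4].

- The reflections in the simple affine roots generate the affine Weyl group. This group contains the translations by coroots.
- If $a$ is simple, then $\sigma_a$ permutes the positive affine roots other than $a$. Equivalently, the wall $a=0$ is the only wall separating the fundamental alcove from its image under $\sigma_a$.

For $a=(\alpha,n)$ put
$$x_a(t)=x_\alpha(p^nt),\qquad s_a=w_\alpha(p^n).$$
Then $x_a(A)\subset I$ whenever $a$ is positive. The element $s_a$ normalises $T(A)$, since it acts on $T$ through $\sigma_\alpha$. By (2),
$$s_a\,x_b(A)\,s_a^{-1}=x_{\sigma_ab}(A).\tag{3}$$

**Lemma 2.**

(i) *Every element of $E$ lies in a set $Is_{a_1}I\cdots s_{a_m}I$, with $m\ge0$ and all $a_j$ simple.*

(ii) *Let $a$ be simple and $y\in I$. There is a class in $A/pA$ such that $s_ay\in I\,s_a\,x_a(t)$ for every $t\in A$ in that class.*

*Proof.* (i) The union $H$ of these sets is a group, because $s_a^4=1$. Consider the set of affine roots $b$ with $x_b(A)\subset H$. It contains the positive affine roots, and by (3) it is stable under the affine Weyl group. The translations by $\pm\beta^\vee$ move $(\beta,m)$ to $(\beta,m\mp2)$, so the set contains every affine root. Thus $x_\beta(K)\subset H$ for all $\beta$.

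(ii) The reduction of $y$ modulo $p$ lies in the big cell. Since the big cell is open and $A$ is local, we have $y\in U^-(A)T(A)U(A)$. The factor in $U^-(A)$ is trivial modulo $p$, by uniqueness of the factorisation over $A/pA$. Applying this to $y^{-1}$ gives a factorisation of $y$ in the opposite order, with the same property.

In either factorisation, $y$ is a product of an element of $T(A)$ and one element of $x_b(A)$ for each $b$ in
$$\{(\beta,0):\beta>0\}\cup\{(\beta,1):\beta<0\}.$$
This set contains $a=(\alpha,n)$. Choose the factorisation, and the order of the root subgroups, so that the factor $x_a(\tau)$ belonging to $a$ comes last.

If $t\equiv\tau \pmod p$, then $x_a(\tau-t)\in x_{(\alpha,n+1)}(A)$. So $y\,x_a(-t)$ is a product of elements of $T(A)$ and of groups $x_b(A)$ with $b$ positive and $b\neq a$. For these $b$, the affine root $\sigma_ab$ is positive. By (3), $s_a\,y\,x_a(-t)\,s_a^{-1}\in I$, as required. ∎

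For $g\in E$, let $\ell_p(g)$ be the least $m$ as in Lemma 2(i). Thus $\ell_p(g)=0$ exactly when $g\in I$.

## 4. Proof of Theorem B

**Ordering the primes.** In each nonzero prime ideal of $\mathcal O$, choose a nonzero element on which $\delta$ is smallest. By division with remainder, it generates the ideal. We call these chosen elements the *primes*. Well-order them so that $\delta(q)<\delta(p)$ implies $q\prec p$. Write $\mathcal O_{(q)}$ for the localisation of $\mathcal O$ at the ideal $(q)$.

The Euclidean property gives the following.

$(*)$ *Each nonzero class in $\mathcal O_{(p)}/p\mathcal O_{(p)}=\mathcal O/p\mathcal O$ contains an element $t\in\mathcal O$ that is a unit in $\mathcal O_{(q)}$ for every $q\succeq p$.*

Indeed, choose $t$ in the class with $\delta(t)<\delta(p)$. If a prime $q$ divides $t$, then $\delta(q)\le\delta(t)<\delta(p)$, so $q\prec p$.

**The induction.** Let $M$ be the span of $G(\mathcal O)\Sigma$. Call $g\in E$ *integral at $q$* if $g\in G(\mathcal O_{(q)})$. Each $g\in E$ is integral at all but finitely many primes. If it is integral at every prime, then $g\in G(\mathcal O)$, because $G$ is affine and $\mathcal O=\bigcap_q\mathcal O_{(q)}$. By the Solomon–Tits theorem, it therefore suffices to prove the following.

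**Claim.** *If $p$ is a prime and $g\in E$ is integral at every $q\succ p$, then $g\Sigma\in M$.*

We use induction on $p$ in the well-order and, for fixed $p$, induction on $m=\ell_p(g)$. We apply Section 3 with $A=\mathcal O_{(p)}$.

Suppose $m=0$. Then $g$ is also integral at $p$. If $g\in G(\mathcal O)$, we are done. Otherwise the largest prime at which $g$ is not integral precedes $p$, and the Claim for that prime applies.

Suppose $m>0$, and write $g\in Is_{a_1}I\cdots s_{a_m}I$. Put $a=a_m$ and apply Lemma 2(ii) to the last two factors. This gives
$$g=h\,s_a\,x_a(t),\qquad h\in Is_{a_1}I\cdots s_{a_{m-1}}I,$$
where we choose $t$ to be either $0$ or as in $(*)$. The elements $s_a$ and $x_a(t)$ lie in $E\cap G(\mathcal O[1/p])$. So $h$ lies in $E$, is integral at every $q\succ p$, and has $\ell_p(h)<m$. By induction, $h\Sigma\in M$.

If $t=0$, then $g\Sigma=-h\Sigma\in M$ by Lemma 1.

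If $t\ne0$, write $a=(\alpha,n)$. Lemma 1 with $c=p^n$ gives
$$g\Sigma=h\,x_a(-1/t)\,\Sigma-h\Sigma.\tag{4}$$
By $(*)$, the element $x_a(-1/t)\in E$ lies in $I$ and is integral at every $q\succ p$. Hence $h\,x_a(-1/t)$ is integral at every $q\succ p$, and it lies in $Is_{a_1}I\cdots s_{a_{m-1}}I$. By induction, both terms on the right of (4) lie in $M$. This proves the Claim, and with it Theorem B. ∎

## 5. Proof of Theorem A

Now let $K$ be a number field with ring of integers $\mathcal O$, and put $\Gamma=G(\mathcal O)$. Let $\chi:\Gamma\to\{\pm1\}$ record the action of $\Gamma$ on the orientation of the symmetric space of $G(K\otimes_{\mathbb Q}\mathbb R)$.

**Borel–Serre duality** [BS, §11.4]. *The group $H^\nu(\Gamma;\mathbb Q)$ is isomorphic to the space of coinvariants $(\mathrm{St}\otimes\mathbb Q_\chi)_\Gamma$.*

The role of $\chi$, and the passage from torsion-free groups to groups with torsion, are explained in [PS, §2.1].

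By Theorem B, these coinvariants are spanned by the class of $\Sigma\otimes1$. Take any root $\alpha$. The element $w_\alpha(1)\in\Gamma$ is a product of root elements, so it lies in the identity component of $G(K\otimes_{\mathbb Q}\mathbb R)$. Hence $\chi(w_\alpha(1))=1$, and Lemma 1 shows that $w_\alpha(1)$ sends $\Sigma\otimes1$ to $-\Sigma\otimes1$. The class of $\Sigma\otimes1$ thus equals its negative in a rational vector space, so it is zero. Therefore $H^\nu(\Gamma;\mathbb Q)=0$. ∎

**Remark.** The induction has a geometric meaning, which the proof does not need. The number $\ell_p(g)$ is the gallery distance from the chamber $I$ to the chamber $gI$ in the Bruhat–Tits building at $p$. The chamber $hI$ is a neighbour of $gI$ that is one step closer to $I$. Equation (4) writes the class of an apartment through $gI$ as the difference of the classes of two apartments through $hI$. Property $(*)$ ensures that this creates no denominators at later primes.

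## References

[AB] P. Abramenko and K. S. Brown, *Buildings: Theory and Applications*, Graduate Texts in Mathematics 248, Springer, 2008.

[AR] A. Ash and L. Rudolph, The modular symbol and continued fractions in higher dimensions, *Invent. Math.* 55 (1979), 241–250.

[BS] A. Borel and J.-P. Serre, Corners and arithmetic groups, *Comment. Math. Helv.* 48 (1973), 436–491.

[BSS] B. Brück, Y. Santos Rego and R. J. Sroka, On the top-dimensional cohomology of arithmetic Chevalley groups, *Proc. Amer. Math. Soc.* 152 (2024); arXiv:2210.12784.

[CFP] T. Church, B. Farb and A. Putman, Integrality in the Steinberg module and the top-dimensional cohomology of $\mathrm{SL}_n\mathcal O_K$, *Amer. J. Math.* 141 (2019); arXiv:1501.01307.

[Ge] M. Gentili, Steinberg module and top-dimensional cohomology for arithmetic Chevalley groups, preprint, 2026; arXiv:2611.08381.

[Gu] P. E. Gunnells, Symplectic modular symbols, *Duke Math. J.* 102 (2000), 329–350.

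[Hu] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.

[IM] N. Iwahori and H. Matsumoto, On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups, *Publ. Math. IHÉS* 25 (1965), 5–48.

[Ja] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., American Mathematical Society, 2003.

[LS] R. Lee and R. H. Szczarba, On the homology and cohomology of congruence subgroups, *Invent. Math.* 33 (1976), 15–53.

[PS] A. Putman and D. Studenmund, The dualizing module and top-dimensional cohomology group of $\mathrm{GL}_n(\mathcal O)$, arXiv:1909.01217.

[So] L. Solomon, The Steinberg character of a finite group with BN-pair, in *Theory of Finite Groups*, Benjamin, 1969, 213–221.

[St] R. Steinberg, *Lectures on Chevalley Groups*, University Lecture Series 66, American Mathematical Society, 2016.

[To] Á. Tóth, On the Steinberg module of Chevalley groups, *Manuscripta Math.* 116 (2005), 277–295.
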